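\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newenvironment{proof}{\begin{trivlist}\item\textbf{Proof}\ }
{\hfill$\Box$\end{trivlist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{When are operads algebraic theories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In any additive presentably symmetric monoidal category or
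$\infty$-category, symmetric operads are determined up to isomorphism by
their monads if and only if the functor from operads to monads is full and
faithful.  We prove this and give a criterion for when it happens.  It
follows that operads are not determined by their monads in abelian groups,
in spectra, or in the derived category of $\mathbb{C}$.  Among the
localizations of spectra at nonzero $p$-local ring spectra, they are so
determined exactly in the monochromatic ones.
\end{abstract}

\section*{Introduction}

An operad is mostly used through its algebras.  The category of algebras and
its forgetful functor are recorded by the free algebra monad, and
Leinster~\cite{Lei} asked whether the monad also records the operad.  He
showed that for non-symmetric operads of sets it does not, and observed that
for symmetric operads of sets it does.  He left the question largely open for
other kinds of operad.  This paper answers it for symmetric operads in the
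linear settings of algebra and stable homotopy theory.

To treat these settings together, `category' will mean $\infty$-category.
Ordinary categories are a special case, in which operads and monads have
their usual meanings.  A \demph{base} is a presentable additive category $\V$
with a symmetric monoidal structure $(\otimes, \one)$ preserving colimits in
each variable.  A symmetric sequence $N$ in $\V$ induces the endofunctor
\[
S_N X = \bigoplus_{n \geq 0} (N(n) \otimes X^{\otimes n})_{\Sigma_n}.
\]
`Operad' will mean symmetric operad with one colour, constants being allowed.
If $P$ is an operad then $S_P$ is a monad, so there is a functor
\[
G: (\textrm{operads in } \V) \longrightarrow (\textrm{monads on } \V).
\]
As in~\cite{Lei}, say that $G$ \demph{reflects isomorphism} if $G(P) \cong
G(P')$ implies $P \cong P'$.  On its face this is far weaker than being full
and faithful, since the second isomorphism need have nothing to do with the
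first.  The main result is that it is not weaker at all.

\begin{theorem} \label{thm:main}
The following conditions on a base $\V$ are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $G$ reflects isomorphism;
\item[\textup{(ii)}] $G$ is full and faithful;
\item[\textup{(iii)}] for every object $L$ and symmetric sequence $N$, every
natural transformation $L \otimes X \to S_N X$ is induced by a map $L \to
N(1)$.
\end{enumerate}
\end{theorem}

Condition~(iii) makes no mention of operads and can be decided in practice.
Write $\Sp$ for the category of spectra and $\Sp_E$ for its Bousfield
localization at a spectrum $E$.

\begin{theorem} \label{thm:examples}
The conditions of Theorem~\ref{thm:main} fail for $\Sp$ and for the derived
category of $\mathbb{Z}$.  They hold
\begin{enumerate}
\item[\textup{(a)}] for modules over a commutative ring $k$ if and only if
every residue field of $k$ is infinite;
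\item[\textup{(b)}] for the derived category of a field $k$ if and only if
$k$ is algebraic over $\mathbb{Q}$;
\item[\textup{(c)}] for $\Sp_E$, where $E$ is $p$-local, if and only if the
Tate construction $M^{tC_p}$, formed in $\Sp_E$, vanishes for every
$C_p$-object $M$.
\end{enumerate}
In particular, if $E$ is a nonzero $p$-local homotopy ring spectrum then they
hold for $\Sp_E$ if and only if $\Sp_{K(n)} \subseteq \Sp_E \subseteq
\Sp_{T(n)}$ for some $n \geq 0$.
\end{theorem}

Here $K(n)$ is Morava $K$-theory and $T(n)$ is the telescope of a $v_n$-self
map of a finite spectrum of type $n$.

The implication (ii)$\Rightarrow$(i) is trivial, and (iii)$\Rightarrow$(ii)
is a short argument with cross-effects (Section~\ref{sec:lin}).  The work
lies in (i)$\Rightarrow$(iii), where a single transformation violating~(iii),
in a base about which nothing else is known, must be turned into two
different operads with the same monad.  The operads are built in
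Section~\ref{sec:twist} and told apart in Section~\ref{sec:counter}.
Section~\ref{sec:examples} proves Theorem~\ref{thm:examples} and gives a
small explicit pair in spectra.  Earlier work, which includes several of the
positive cases of Theorem~\ref{thm:examples}, is discussed in
Section~\ref{sec:further}.

\section{The linearity condition}
\label{sec:lin}

This section fixes the language and proves that (iii) implies (ii).

Equations between maps are meant up to homotopy.  Orbits and fixed points are
colimits and limits in the category at hand.  We write $\Map$ for spaces of
maps and $\Nat$ for spaces of natural transformations.

What separates an operad from its monad is that the operad has algebras in
other bases too.  A \demph{$\V$-algebra} is a base $\W$ with a
colimit-preserving symmetric monoidal functor $\V \to \W$; objects and maps
of $\V$ keep their names in $\W$.  The $\V$-algebras form an $(\infty,
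2)$-category.  Given categories $\mathcal{A}(\W)$ and $\mathcal{B}(\W)$
depending 2-functorially on $\W$, a \demph{uniform functor} $\mathcal{A}(\W)
\to \mathcal{B}(\W)$ is a 2-natural transformation, that is, a family of
functors commuting coherently with change of $\V$-algebra.  A \demph{uniform
transformation} is a modification.  Anything built from tensor products,
colimits, and fixed objects and maps of $\V$ is uniform.  We need two standard
facts.

First, for a small category $I$, the 2-functor $\W \mapsto \W^I$ is
represented by
\[
\V[I] = \prod_{n \geq 0} \Fun\bigl(((I^n)_{\Sigma_n})^\op, \V\bigr)
\]
with Day convolution.  Call the $n$th factor the part of degree $n$.  The
tensor product adds degrees, $\V$ lies in degree $0$, and the universal
diagram $y \in \V[I]^I$ lies in degree $1$, where $y(i)(j) = \Map_I(j, i)
\otimes \one$.  By the Yoneda lemma, uniform functors on $\W^I$ and uniform
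transformations between them correspond to their values at $y$.  When $I$ is
a point, this identifies symmetric sequences $N$ with uniform endofunctors
$S_N$ of $\W$.  Composition of the latter is the composition product
(see~\cite[\S3.1]{BCN}).  So \emph{an operad is a uniform monad}, and $G$ is
evaluation at $\W = \V$.

Second, a uniform functor has a uniform left adjoint if and only if each
component has a left adjoint and the mates of the naturality squares are
invertible~\cite[Theorem~4.6]{Hau}.

Condition~(iii) divides into two parts:
\begin{description}
\item[(L1)] for objects $L$ and $L'$, a natural transformation $L \otimes X
\to L' \otimes X$ that vanishes at $X = \one$ is zero;
\item[(L2)] if $N(0) = N(1) = 0$ then every natural transformation $L \otimes
X \to S_N X$ is zero.
\end{description}
Both are special cases of~(iii).  Conversely, $S_N$ is the biproduct of its
parts in arities $0$, $1$ and $\geq 2$.  A transformation from $L \otimes X$
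to the constant part factors through $L \otimes 0 = 0$.  For a transformation
$\alpha$ into the part of arity $1$, apply~(L1) to $\alpha - \alpha_\one
\otimes X$.  The remaining part is covered by~(L2).

We will repeatedly use the expansion
\begin{equation} \label{eq:expand}
S_N(X \oplus Y) \cong
\bigoplus_{a, b \geq 0}
(N(a + b) \otimes X^{\otimes a} \otimes Y^{\otimes b})_{\Sigma_a \times
\Sigma_b},
\end{equation}
whose $(a, b)$ summand is said to have degree $a$ in $X$ and degree $b$ in
$Y$.

\begin{lemma} \label{lem:ff}
Condition \textup{(iii)} implies condition \textup{(ii)}.
\end{lemma}

\begin{proof}
The map of grouplike spaces
\begin{equation} \label{eq:unary}
\Map(L, N(1)) \longrightarrow \Nat(L \otimes X, S_N X)
\end{equation}
has a retraction, given by projecting to arity $1$ and evaluating at $\one$.
By~(iii) it is surjective on $\pi_0$.  Looping it amounts to suspending $L$,
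so it is surjective on all homotopy groups.  Hence it is an equivalence.

Put $N'(n) = N(n + 1)$.  For fixed $Y$, the functor~\eqref{eq:expand} has the
form $S_M X$ with $M(1) = S_{N'} Y$.  Applying~\eqref{eq:unary} in the
variable $X_1$, then taking the end over the other variables, shows that
tensoring with $X_1$ gives an equivalence
\begin{multline*}
\Nat\bigl(L \otimes X_2 \otimes \cdots \otimes X_m,\
S_{N'}(X_2 \oplus \cdots \oplus X_m)\bigr) \\
\longrightarrow
\Nat\bigl(L \otimes X_1 \otimes \cdots \otimes X_m,\
S_N(X_1 \oplus \cdots \oplus X_m)\bigr).
\end{multline*}
By induction, the second space is $\Map(L, N(m))$.  Since $\oplus: \V^m \to
\V$ is left adjoint to the diagonal, it is also $\Nat(L \otimes X^{\otimes
m}, S_N X)$.  The resulting equivalence
\[
\Map(L, N(m)) \longrightarrow \Nat(L \otimes X^{\otimes m}, S_N X)
\qquad (m \geq 0)
\]
is the evident map.

So $\Map(M, N) \to \Nat(S_M, S_N)$ is an equivalence when $M$ is freely
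generated by an object $L$ in arity $m$.  Such sequences generate all
sequences under colimits, and $M \mapsto S_M$ preserves colimits.  Thus $M
\mapsto S_M$ is a full and faithful monoidal functor, and it remains full and
faithful on monoids.
\end{proof}

\section{Twisting a relation}
\label{sec:twist}

Here we construct, from any natural transformation $L \otimes X \to S_N X$,
pairs of operads with the same monad.

The idea is visible in vector spaces over $\FF_2$.  Consider a vector space
with a commutative bilinear product (not necessarily associative), a linear
endomorphism $f$, and two elements $c_1, c_2$.  Let $P$ and $P'$ be the
operads for this structure subject to, respectively,
\begin{equation} \label{eq:small}
f(c_i) = 0 \quad (i = 1, 2),
\qquad\qquad
f(c_i) = c_i c_i \quad (i = 1, 2).
\end{equation}
Squaring is linear over $\FF_2$, so replacing $f(x)$ by $f(x) + xx$ gives an
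isomorphism between the categories of algebras that commutes with the
forgetful functors.  Hence $G(P) \cong G(P')$.  But squaring is not linear
over $\FF_4$.  The algebra structures on a line over $\FF_4$ are the
quadruples $(m, f, c_1, c_2) \in \FF_4^4$ satisfying $f c_i = 0$ in the first
case and $f c_i = m c_i^2$ in the second.  There are $4(16 + 3) = 76$ of the
first kind and $16 + 6 + 9 \cdot 4 = 58$ of the second.  So $P \not\cong P'$.

In a general base there are two further difficulties.  A nonzero
transformation may be zero at every object, so the constants must be replaced
by a whole diagram of constants.  And since counting is no longer possible,
the operads must contain a marker that every isomorphism is forced to
respect.

Fix $L$ and $N$, and write $F = L \otimes -$ and $S = S_N$.  These are uniform
endofunctors, and we apply them to diagrams objectwise.  Fix also a poset $I$
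and a diagram $C \in \V^I$.  For each map $\delta: FC \to SC$ in $\V^I$ we
will define an operad $P_\delta$.

Given $c: C \to X$ in $\W^I$, let $J_\delta X$ be the cofibre of
\[
(Fc,\ -Sc \circ \delta): FC \longrightarrow FX \oplus SX,
\]
and let $j_\delta(X): SX \to J_\delta X$ be the canonical map.  This is
uniform in $(C \to X) \in (\W^I)_{C/}$.  A map out of $J_\delta X$ consists
of a map $f$ on $FX$, a map $g$ on $SX$, and a homotopy $f \circ Fc \simeq g
\circ Sc \circ \delta$; compare~\eqref{eq:small}.

Now let $K$ be the poset $I \amalg (I \times [1]) \amalg \{*\}$.  An object
of $\W^K$ is a triple $(X, Y, Z)$, where $X \in \W^I$, where $Y = (Y_0 \to
Y_1)$ is a map in $\W^I$, and where $Z \in \W$.  Identify $C$ with $(C, 0,
0)$.  For $i \in I$, let $R_i \in \V^I$ be the diagram freely generated by
$\one$ at $i$, and put $R = \bigoplus_i R_i$.  Define a uniform functor
$H_\delta: (\W^K)_{C/} \to \W^K$ by
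\begin{equation} \label{eq:H}
H_\delta(X, Y, Z) =
\bigl(0,\ \
(j_\delta(X) \otimes Z^{\otimes 3}) \oplus (\id_R \otimes Z^{\otimes 2}),\ \
0\bigr).
\end{equation}
The second summand is the marker.  The powers of $Z$ will place the two
summands in different arities.

To obtain an operad with only one colour, we encode $K$-diagrams as modules.
Every base is canonically an algebra over the base $\Sp_{\geq 0}$ of
connective spectra~\cite{GGN}, so for any connective ring spectrum $A$ there
is a category $\Mod_A(\W)$ of left $A$-modules in $\W$.

\begin{lemma} \label{lem:encode}
There exist a connective ring spectrum $A$ and colimit-preserving functors
\[
\Psi: \Sp_{\geq 0}^K \rightleftarrows \Mod_A(\Sp_{\geq 0}) : \Phi
\]
such that $\Psi$ is full, faithful and left adjoint to $\Phi$, and the sphere
spectrum $\sph$ is a retract of $(\Phi A)(*)$.
\end{lemma}

\begin{proof}
For $k \in K$, let $\Gamma_k$ be the diagram freely generated by $\sph$ at
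$k$.  These are compact projective generators of $\Sp_{\geq 0}^K$.  Put
$\Gamma = \bigoplus_k \Gamma_k$, and let $A$ be the opposite of the
connective endomorphism ring of $\Gamma$.  On retracts of finite sums of
copies of $\Gamma$, the functor $\Map(\Gamma, -)$ into $A$-modules is full
and faithful, and its values are finitely generated projective.  Restrict it
to the finite sums of the $\Gamma_k$, and let $\Psi$ be the extension of this
restriction by sifted colimits.  Then $\Psi$ preserves colimits and is full
and faithful \cite[5.5.8.15, 5.5.8.22]{HTT}.

Its right adjoint is given by $(\Phi M)(k) = \Map(\Psi \Gamma_k, M)$.  Each
$\Psi \Gamma_k$ is a retract of $A$, so $\Phi$ preserves colimits.  For the
same reason, $\Gamma_* \cong \Phi\Psi\Gamma_*$ is a retract of $\Phi A$.
\end{proof}

Tensoring with $\W$ gives a uniform adjunction between $\W^K$ and
$\Mod_A(\W)$, still written $\Psi \dashv \Phi$ and still satisfying $\Phi\Psi
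\cong \id$.  Put
\[
\QQ(\W) = \Mod_A(\W)_{\Psi C/},
\qquad
\widetilde{H}_\delta = \Psi H_\delta \Phi: \QQ(\W) \to \Mod_A(\W).
\]
Let $\PP_\delta(\W)$ be the category of objects $M \in \QQ(\W)$ equipped with
a map of $A$-modules $\widetilde{H}_\delta M \to M$, subject to no axioms.
(Formally, it is a pullback of the arrow category of $\Mod_A(\W)$.)  There
are uniform forgetful functors
\begin{equation} \label{eq:tower}
\PP_\delta(\W) \longrightarrow \QQ(\W) \longrightarrow \Mod_A(\W)
\longrightarrow \W.
\end{equation}

\begin{lemma} \label{lem:operad}
The first functor in~\eqref{eq:tower} has a uniform left adjoint $M \mapsto M
\oplus \widetilde{H}_\delta M$, whose unit is the inclusion of $M$.  There
are maps of operads $A \to Q \to P_\delta$ such that~\eqref{eq:tower} is the
induced sequence of categories of algebras.
\end{lemma}

\begin{proof}
Write $\widetilde{H} = \widetilde{H}_\delta$.  The functor $H_\delta$ depends
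only on the first and third components of its argument, and its values vanish
in those components.  So the inclusion $M \to M \oplus \widetilde{H} M$
becomes invertible on applying $\widetilde{H}$.  Give $M \oplus \widetilde{H}
M$ the structure map
\[
\widetilde{H}(M \oplus \widetilde{H} M) \cong \widetilde{H} M
\longrightarrow M \oplus \widetilde{H} M.
\]
A map from this object to $(M', a: \widetilde{H} M' \to M')$ consists of a
map $u: M \to M'$ in $\QQ(\W)$, a module map $v: \widetilde{H} M \to M'$, and
a homotopy $v \simeq a \circ \widetilde{H} u$.  For each $u$, the remaining
data form a contractible space.  This proves the adjunction.

The other two functors have left adjoints $\Psi C \oplus -$ and $A \otimes
-$.  All three left adjoints, with their units, are preserved by change of
$\V$-algebra, so the adjunctions are uniform.  We therefore have three uniform
monads on $\W$ and maps between them, that is, maps of operads $A \to Q \to
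P_\delta$.

Finally, $\widetilde{H}$ preserves sifted colimits.  Hence all the categories
in~\eqref{eq:tower} have sifted colimits and the forgetful functors preserve
them.  These functors are also conservative, so each category is monadic over
$\W$ by the monadicity theorem \cite[4.7.3.5]{HA}.
\end{proof}

\begin{lemma} \label{lem:same}
Let $\alpha: F \to S$ be a natural transformation of endofunctors of $\V$,
not necessarily uniform.  Then $G(P_0) \cong G(P_{\alpha_C})$.
\end{lemma}

\begin{proof}
Work in the category of functors $(\V^I)_{C/} \to \V^I$.  Naturality of
$\alpha$ gives $Sc \circ \alpha_C = \alpha_X \circ Fc$ there.  So the
automorphism
\[
\begin{pmatrix} \id & 0 \\ \alpha_X & \id \end{pmatrix}
\]
of $FX \oplus SX$ carries $(Fc, -Sc \circ \alpha_C)$ to $(Fc, 0)$.  It also
fixes the inclusion of $SX$, so it induces an isomorphism $j_{\alpha_C} \cong
j_0$.  Hence $\widetilde{H}_{\alpha_C} \cong \widetilde{H}_0$ on $\QQ(\V)$.
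The categories $\PP_{\alpha_C}(\V)$ and $\PP_0(\V)$ are therefore equivalent
over $\V$, and so have isomorphic monads.
\end{proof}

\section{The counterexample}
\label{sec:counter}

To finish the proof of Theorem~\ref{thm:main}, we show that if~(iii) fails
then the data can be chosen so that $P_0 \not\cong P_{\alpha_C}$.

An isomorphism between these operads need not respect the way they were
built, so we first define a property intrinsic to an operad $P$.  The
sequences concentrated in arity $1$ form a coreflective monoidal subcategory
of all symmetric sequences, as do those concentrated in arities $\leq 1$.  So
there are maps of operads
\[
P(1) \longrightarrow P_{\leq 1} \longrightarrow P,
\]
functorial in $P$.  For a $P_{\leq 1}$-algebra $M$ in $\W$, let
$\overline{P} M$ be the cofibre, in left $P(1)$-modules, of the map from $M$
to the $P$-algebra that it freely generates.  Then $\overline{P}$ is a uniform
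functor.

The object $P(2)$ is also a left $P(1)$-module.  Call a $P(1)$-module $M$ in
$\W$ \demph{cellular} if it lies in the closure under colimits of the modules
$P(2) \otimes T$ ($T \in \W$).  Call it \demph{null} if the space of module
maps $P(2) \otimes T \to M$ is contractible for all $T \in \W$.  Say that $P$
\demph{splits} if
\begin{quote}
$\overline{P}$ is uniformly isomorphic to the direct sum of a uniform functor
with cellular values and a uniform functor with null values.
\end{quote}
This property is invariant under isomorphism of operads.  The next lemma says
what its terms mean for $P_\delta$.

\begin{lemma} \label{lem:terms}
For $P = P_\delta$:
\begin{enumerate}
\item $P(1) \to P_{\leq 1} \to P$ is the sequence $A \to Q \to P_\delta$, and
$\overline{P} \cong \widetilde{H}_\delta$.
\item A module is cellular if and only if it is isomorphic to $\Psi(0, \id_U,
0)$ for some $U \in \W^I$.
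\item A module $M$ is null if and only if the component $Y_0$ of $\Phi M$ is
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be the symmetric sequence consisting of $\one$ in arity $1$.  The
underlying sequence of an operad is its free algebra on $x$.  For our three
operads, these are
\[
A \otimes x,
\qquad
M = \Psi C \oplus (A \otimes x),
\qquad
M \oplus \widetilde{H}_\delta M.
\]
The third component of $\Phi M$ is $Z = (\Phi A)(*) \otimes x$, which lies in
arity $1$.  The functor $\Psi$ acts on each arity separately.  So the first
summand in~\eqref{eq:H} contributes only in arities $\geq 3$, and the second
only in arity $2$.  With Lemma~\ref{lem:operad}, this proves~(1).  It also
shows that, forgetting the $\Sigma_2$-action,
\[
P_\delta(2) \cong \Psi(0, \id_R, 0) \otimes B,
\]
where $B \in \V$ is the sum of two copies of $(\Phi A)(*)^{\otimes 2}$.  By
Lemma~\ref{lem:encode}, $\one$ is a retract of $B$.

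The functor $U \mapsto \Psi(0, \id_U, 0)$ is full and faithful and preserves
colimits.  The objects $R \otimes B \otimes T$ generate $\W^I$ under
colimits, since their retracts include the generators $R_i \otimes T$.  This
proves~(2).  For~(3), the adjunctions give
\[
\Map(P_\delta(2) \otimes T, M) \simeq \prod_{i \in I} \Map(B \otimes T,
Y_0(i)),
\]
and this is contractible for all $T$ if and only if $Y_0 = 0$.
\end{proof}

\begin{lemma} \label{lem:split}
The operad $P_0$ splits.  If $P_\delta$ splits then there is a uniform
transformation $\beta_X: FX \to SX$, defined for $(C \to X) \in (\W^I)_{C/}$,
whose value at $\id_C$ is $\delta$.
\end{lemma}

\begin{proof}
The map $j_0(X)$ is the direct sum of the identity of $SX$ and the map from
$0$ to the cofibre of $Fc$.  By~\eqref{eq:H} and Lemma~\ref{lem:terms}, $P_0$
splits.

Suppose that $P_\delta$ splits.  Evaluate the decomposition of
$\widetilde{H}_\delta$ at $\Psi(X, 0, \one)$, apply $\Phi$, and take the
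middle component.  By Lemma~\ref{lem:terms}, this expresses the uniform
transformation $j_\delta \oplus \id_R$ as the direct sum of an invertible one
and one with domain $0$.  So it has a uniform retraction, and therefore so
does its summand $j_\delta$.

Let $\beta_X$ be the composite of $FX \to J_\delta X$ with this retraction.
By definition of $J_\delta$, we have $\beta_X \circ Fc = Sc \circ \delta$.
Now put $c = \id_C$.
\end{proof}

It remains to choose the constants so that no such $\beta$ exists for $\delta
= \alpha_C$.

\begin{lemma} \label{lem:choice}
Suppose that \textup{(iii)} fails.  Then there exist $L$, $N$, $\alpha$, $I$
and $C$ such that no uniform transformation $\beta: F \to S$ on $(\W^I)_{C/}$
has value $\alpha_C$ at $\id_C$.
\end{lemma}

\begin{proof}
Choose a nonzero $\alpha: F \to S$ violating (L1) or (L2).  Choose a regular
cardinal $\kappa$ such that $\V$ is $\kappa$-accessible, and let $\V^\kappa$
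be the category of $\kappa$-compact objects.  Since $F$ is the left Kan
extension of its restriction to $\V^\kappa$, the restriction of $\alpha$ to
$\V^\kappa$ is nonzero.

Every small category is a localization of a poset \cite[Theorem~6.1]{BK}.
Choose a poset $I$ and a localization $D: I \to \V^\kappa$, and regard $D$ as
an object of $\V^I$.  Restriction along a localization is full and faithful,
so $\alpha_D \neq 0$ as a map in $\V^I$.  A localization is also a weak
homotopy equivalence, and $\V^\kappa$ has a zero object, so $I$ is weakly
contractible.  Writing $\one$ for the constant diagram on the unit, put
\[
C =
\begin{cases}
D \oplus \one & \textrm{if $\alpha$ violates (L1)}, \\
D \oplus D    & \textrm{if $\alpha$ violates (L2)}.
\end{cases}
\]
We suppose that $\beta$ exists and deduce that $\alpha_D = 0$.

For $U \in \W^I$, let $\gamma_U: FU \to S(C \oplus U)$ be the restriction of
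$\beta_{C \oplus U}$ to $FU$.  This is a uniform transformation on $\W^I$, so
it is determined by its value at the universal diagram $y \in \V[I]^I$.  Now
$Fy$ lies in degree $1$, and there are no nonzero maps between different
degrees of $\V[I]$.  Hence $\gamma_U$ factors uniformly through the part of
$S(C \oplus U)$ of degree $1$ in $U$.

Any map $u: U \to C$ in $\V^I$ gives a map $(\id, u): C \oplus U \to C$ under
$C$.  Naturality of $\beta$ and of $\alpha$ then gives
\begin{equation} \label{eq:key}
S(\id, u) \circ \gamma_U = \alpha_C \circ Fu = Su \circ \alpha_U.
\end{equation}

\emph{Suppose that $\alpha$ violates} (L1), so that $S = L' \otimes -$ and
$\alpha_\one = 0$.  Then $\gamma_y$ amounts to a map $L \otimes y \to L'
\otimes y$ of diagrams $I \times I^\op \to \V$.  These diagrams are constant
on the upwards closed subset
\[
\Theta = \{ (i, j) : j \leq i \} \subseteq I \times I^\op
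\]
and zero elsewhere, so they are left Kan extensions from $\Theta$.  The poset
$\Theta$ is the twisted arrow category of $I$, which has the weak homotopy
type of $I$ and is therefore weakly contractible.  So the space of maps $L
\otimes y \to L' \otimes y$ is $\Map(L, L')$.

Hence there is a map $\lambda: L \to L'$ such that, for every $U$, the map
$\gamma_U$ is $\lambda \otimes U$ followed by the inclusion into $L' \otimes
(C \oplus U)$.  When $u$ is split monic, \eqref{eq:key} now gives $\lambda
\otimes U = \alpha_U$.  Taking $U = \one$ shows that $\lambda = 0$, and then
taking $U = D$ shows that $\alpha_D = 0$.

\emph{Suppose that $\alpha$ violates} (L2), so that $N(0) = N(1) = 0$.  We
know that $\gamma_D: FD \to S(D \oplus D \oplus D)$ factors through the part
of degree $1$ in the third variable.  Define $p, q: D \oplus D \oplus D \to D
\oplus D$ by
\[
p(a, b, d) = (a, d),
\qquad
q(a, b, d) = (a, b + d),
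\]
and let $e$ be the idempotent on $S(D \oplus D)$ projecting to the part of
degree $1$ in the second variable.

Consider the summand of $S(D \oplus D \oplus D)$ of degree $n$ in the second
variable and degree $1$ in the third.  The map $Sq$ sends it into the part of
degree $n + 1$ in the second variable.  If $n = 0$ then $Sq$ agrees with $Sp$
on this summand, and if $n > 0$ then $Sp$ vanishes on it.  It follows that
\[
Sp \circ \gamma_D = e \circ Sq \circ \gamma_D.
\]
Let $\iota_1, \iota_2: D \to C$ be the two inclusions.  Since $q = (\id,
\iota_2)$, equation~\eqref{eq:key} turns the right-hand side into $e \circ
S\iota_2 \circ \alpha_D$.  But $e \circ S\iota_2 = 0$, because $N(1) = 0$.
Thus $Sp \circ \gamma_D = 0$.

Finally, the composite of $(\id, \iota_1)$ with the first projection $C \to
D$ is $\nabla p$, where $\nabla: D \oplus D \to D$ is addition.  So
by~\eqref{eq:key} with $u = \iota_1$,
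\[
\alpha_D = S\nabla \circ Sp \circ \gamma_D = 0.
\]
In both cases we have a contradiction.
\end{proof}

With these choices, Lemma~\ref{lem:split} shows that $P_0$ splits and
$P_{\alpha_C}$ does not.  The two operads are therefore not isomorphic,
although by Lemma~\ref{lem:same} their monads are.  This completes the proof
of Theorem~\ref{thm:main}.

\section{The criterion in practice}
\label{sec:examples}

We prove Theorem~\ref{thm:examples} by testing (L1) and (L2).

\paragraph*{Modules}
Let $\V$ be the ordinary category of modules over a commutative ring $k$.
Every element of a module lies in the image of a map from $k$, so (L1) holds.

Let $n \geq 2$.  Naturality with respect to scalars shows that any
transformation $L \otimes X \to (N(n) \otimes X^{\otimes n})_{\Sigma_n}$ is
killed by $a^n - a$ for all $a \in k$.  If all residue fields are infinite
then these elements generate the unit ideal, so (L2) holds.  If instead $k$
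has a residue field $\FF_q$, then $x \mapsto x^q$ is a nonzero natural map
from $X$ to the $q$th symmetric power of $\FF_q \otimes X$, so (L2) fails.
This proves~(a).

\paragraph*{Derived categories}
Let $\V$ be the derived category of a commutative ring $k$.  Its
colimit-preserving endofunctors are the modules over the ring spectrum $k
\otimes_\sph k$ \cite[7.1.2.4]{HA}.  Under this identification, $L \mapsto L
\otimes -$ is restriction along the multiplication $k \otimes_\sph k \to k$.
By the suspension argument in Lemma~\ref{lem:ff}, (L1) says that this
restriction is full and faithful.  Equivalently, the map
\[
\THH(k) = k \otimes_{k \otimes_\sph k} k \longrightarrow k
\]
is invertible.

This fails for $\mathbb{Z}$, since $\pi_3 \THH(\mathbb{Z}) =
\mathbb{Z}/2$~\cite{Bok}.  It fails for a field $k$ of characteristic $p$,
since the generator of $\pi_2 \THH(\FF_p)$ remains nonzero over every perfect
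field of characteristic $p$ \cite[\S5]{HM}, in particular over the algebraic
closure of $k$.  For a field of characteristic $0$, the spectrum $\THH(k)$ is
the Hochschild complex of $k$ over $\mathbb{Q}$.  If $k$ is not algebraic then
its first homology $\Omega^1_{k/\mathbb{Q}}$ is nonzero.  If $k$ is algebraic
then $k$ is a filtered colimit of finite separable extensions of
$\mathbb{Q}$, so $\THH(k) \cong k$.

In characteristic $0$, (L2) always holds.  Indeed, for any $\alpha: L \otimes
X \to S_N X$, naturality gives $(S_N(2) - 2) \circ \alpha = 0$.  On the $n$th
summand, $S_N(2) - 2$ is induced by an equivariant map whose underlying map
is multiplication by $2^n - 2$, and this is invertible for $n \geq 2$.  This
proves~(b).

\paragraph*{Spectra}
We use two lemmas.  The first is a form of Pirashvili's vanishing lemma from
functor homology, and holds in any base.

\begin{lemma} \label{lem:intrans}
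For each $n$ in some set of integers $\geq 2$, let $K_n \subseteq \Sigma_n$
be an intransitive subgroup and $M_n$ a $K_n$-object.  Then
\[
\Nat\Bigl(L \otimes X,\ \bigoplus_n (M_n \otimes X^{\otimes n})_{K_n}\Bigr)
\]
is contractible.
\end{lemma}

\begin{proof}
For each $n$, divide the $n$ letters into two nonempty $K_n$-invariant
subsets.  This writes the target as $B(X, X)$, for a functor $B$ satisfying
$B(X, 0) = 0 = B(0, X)$.  Since $\oplus$ is right adjoint to the diagonal,
the space in question is
\[
\Nat\bigl((L \otimes X_1) \oplus (L \otimes X_2),\ B(X_1, X_2)\bigr).
\]
As $0$ is initial, this is the product of $\Nat(L \otimes X_1, B(X_1, 0))$
and $\Nat(L \otimes X_2, B(0, X_2))$, both of which are contractible.
\end{proof}

\begin{lemma} \label{lem:yoneda}
Let $E$ be any spectrum and $T$ an exact endofunctor of $\Sp_E$.  Then
evaluation at $\one$ is an equivalence $\Nat(L \otimes X, TX) \to \Map(L,
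T\one)$.
\end{lemma}

\begin{proof}
For an exact endofunctor $T'$ of $\Sp$, evaluation at $\sph$ gives $\Nat(\id,
T') \simeq \Map(\sph, T'\sph)$ \cite[Proposition~III.1.2]{NS}.  Let $\ell:
\Sp \to \Sp_E$ be the localization, and take $T'X$ to be the spectrum of maps
from $L$ to $T\ell X$.  By adjunction, $\Nat(\id, T') \simeq \Nat(L \otimes
\ell X, T\ell X)$.  The result follows, since restriction along $\ell$ is
full and faithful.
\end{proof}

In particular, every $\Sp_E$ satisfies (L1).

Suppose that $\Sp_E$ satisfies~(iii), and let $M$ be a $C_p$-object of
$\Sp_E$.  There is a cofibre sequence
\[
(M \otimes X^{\otimes p})_{C_p} \longrightarrow
(M \otimes X^{\otimes p})^{C_p} \longrightarrow
(M \otimes X^{\otimes p})^{tC_p} =: T_M X.
\]
The functor $T_M$ is exact, by the argument
of~\cite[Proposition~III.1.1]{NS}: for a cofibre sequence $X' \to X \to X''$,
the object $X^{\otimes p}$ has a finite equivariant filtration whose first
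and last quotients are $X'^{\otimes p}$ and $X''^{\otimes p}$, and whose other
quotients are induced from the trivial group.

For every $L$, the space of transformations from $L \otimes X$ to the first
term of the sequence is contractible, since~\eqref{eq:unary} is an
equivalence.  So is the space of transformations to the second term, which is
a limit of spaces that are contractible by Lemma~\ref{lem:intrans}.  Since
$L$ can be desuspended, the same holds for the third term.  Then
Lemma~\ref{lem:yoneda} gives $M^{tC_p} = T_M \one = 0$.  This proves `only
if' in~(c).  It also shows that~(iii) fails for $\Sp$, as the Tate cohomology
of $C_p$ with coefficients in $\FF_p$ is nonzero.

Conversely, suppose that $E$ is $p$-local and that the Tate constructions
vanish.  We prove (L2).  Let $G_n$ be a Sylow $p$-subgroup of $\Sigma_n$.  By
transfer, $S_N X$ is naturally a retract of
\[
\bigoplus_{n \geq 2} (N(n) \otimes X^{\otimes n})_{G_n}.
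\]
Divide this sum in two, according to whether or not $G_n$ is transitive.
Lemma~\ref{lem:intrans} deals with the intransitive part.

If $G_n$ is transitive, choose a maximal subgroup $K_n$ containing the
stabilizer of a letter.  Then $K_n$ is intransitive and normal, with quotient
$C_p$.  So the transitive part is the functor of $C_p$-orbits of
\[
\bigoplus_n (N(n) \otimes X^{\otimes n})_{K_n}.
\]
By hypothesis the norm identifies these orbits with the fixed points.  The
space of transformations from $L \otimes X$ to the fixed points is a limit of
spaces that are contractible by Lemma~\ref{lem:intrans}.  This proves~(c).

For a stable $p$-local presentable category, Tate vanishing for $C_p$ is
equivalent to Tate vanishing for all finite groups, also called
$1$-semiadditivity \cite[\S4.4]{HL}.  Carmeli, Schlank and Yanovski
\cite[Theorem~B]{CSY} proved that, for a nonzero $p$-local homotopy ring
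spectrum $E$, the category $\Sp_E$ is $1$-semiadditive if and only if
$\Sp_{K(n)} \subseteq \Sp_E \subseteq \Sp_{T(n)}$ for some $n$.  This
completes the proof of Theorem~\ref{thm:examples}.

\paragraph*{An explicit pair in spectra}
The example~\eqref{eq:small} lifts to the sphere.  Let $\sigma$ be the sign
representation of $C_2$, and put
\[
\Lambda X = (\sph^{1 - \sigma} \otimes X \otimes X)_{C_2}.
\]
The cofibre of the canonical map $\sph^{-\sigma} \to \sph$ is induced, so $1
\in \pi_0 \sph^{tC_2}$ lifts to a class $t \in \pi_0
(\sph^{-\sigma})^{tC_2}$.  By Lemma~\ref{lem:yoneda}, $t$ defines a
transformation $X \to T_{\sph^{-\sigma}} X$.  Composing with the boundary map
gives $\alpha_X: X \to \Lambda X$.

The class $\alpha_\sph \in \pi_0 \Lambda \sph = \mathbb{Z}/2$ is nonzero.
For otherwise $t$ would lift to the fixed points of $\sph^{-\sigma}$, and the
nonzero class $1 \in \pi_0 (H\FF_2)^{tC_2}$ would come from $\pi_0 (H\FF_2
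\otimes \sph^{-\sigma})^{C_2}$.  That group is zero, since $H\FF_2 \otimes
\sph^{-\sigma}$ has homotopy only in degree $-1$.

Now consider an object $X$ with maps
\[
m: \Lambda X \to X,
\qquad
f: X \to X,
\qquad
c_1, c_2: \one \to X.
\]
Let $P$ be the connective operad for this structure together with homotopies
$f c_i \simeq 0$ ($i = 1, 2$).  Let $P'$ be the one with homotopies $f c_i
\simeq m \circ \Lambda c_i \circ \alpha_\sph$ instead.  In spectra we have
$\Lambda c_i \circ \alpha_\sph = \alpha_X \circ c_i$, naturally, so replacing
$f$ by $f + m \alpha_X$ shows that $G(P) \cong G(P')$.

On the other hand, $X \mapsto \FF_4 \otimes \pi_0 X$ makes the category of
$\FF_4$-vector spaces an algebra over $\Sp_{\geq 0}$.  There the two
structures become those of~\eqref{eq:small}, of which a line carries $76$ and
$58$ respectively.  So $P \not\cong P'$.

\section{Further comments}
\label{sec:further}

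Several positive cases of Theorem~\ref{thm:examples} were already known.  Full
faithfulness of $N \mapsto S_N$ over an infinite field is classical; see
Fresse~\cite[\S1.2]{Fre}.  Heuts~\cite[Proposition~4.8]{Heu} proved it for
$T(n)$-local spectra, building on Kuhn's theorem that Tate constructions
vanish there~\cite{Kuhn}.  Lemma~\ref{lem:ff} is in the same tradition.

The transformations responsible for failure are also familiar.  The one used
in spectra comes from the Tate diagonal~\cite[\S III.1]{NS}.  Drummond-Cole,
Hirsh and Lejay~\cite{DHL} showed that, over an infinite field, an operad is
the endomorphism operad of its forgetful functor.  They also showed that this
reconstruction fails over finite fields, because of the Frobenius map, and
for graded modules.  The failure of one method of reconstruction, or of
fullness, leaves open whether the monad determines the operad in some other
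way.  The new content of Theorem~\ref{thm:main} is that it never does.  One
instance is implicit in Zhang's work on twisted graded algebras~\cite{Zha}:
a polynomial ring in two variables and a quantum plane induce isomorphic
monads on graded vector spaces, a base in which (L1) fails.  The device of
recognizing an operad as a monad compatible with change of base is standard;
compare \cite[Construction~4.1.6]{Rak}.

Additivity cannot be dropped from Theorem~\ref{thm:main}.  By the results of
Joyal~\cite{Joy} and Weber~\cite{Web}, symmetric operads of sets are
equivalent to analytic monads with weakly cartesian maps, so $G$ reflects
isomorphism for sets.  Yet it is not full there, since a map of monads can
send a binary operation to a projection.  The corresponding description of
$\infty$-operads in spaces is in~\cite{GHK} and~\cite{Hau2}.

Our counterexamples all use constants.  Some such feature is unavoidable in
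spectra: by the chain rule of Blans and Blom~\cite{BB}, an operad with $P(0)
= 0$ and $P(1) = \sph$ can be recovered from its monad by taking Goodwillie
derivatives (see \cite[Example~3.5]{BH}).  The explicit pair above shows that
no such recovery is possible for all operads in spectra.

Finally, the loss of information found here differs from the one found by
Leinster.  Suppose that $\V$ satisfies (L1), as modules and spectra do, and
that each $N(n)$ is induced from the trivial group.  Then
Lemma~\ref{lem:intrans} shows that~\eqref{eq:unary} is an equivalence for
$N$.  The sequences derived from $N$ in the proof of Lemma~\ref{lem:ff} are
again induced, so that proof gives $\Map(M, N) \simeq \Nat(S_M, S_N)$ for all
$M$.  Consequently, two non-symmetric operads in such a base have isomorphic
monads if and only if their symmetrizations are isomorphic.  For them, all the
loss occurs in passing to the symmetric operad.  Theorem~\ref{thm:main} says
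exactly when a symmetric operad can lose more in passing to its monad.

\begin{thebibliography}{99}

\bibitem{BK}
C.~Barwick and D.~M.~Kan, Relative categories: another model for the homotopy
theory of homotopy theories, \emph{Indag.\ Math.} 23 (2012), 42--68.

\bibitem{BB}
M.~Blans and T.~Blom, On the chain rule in Goodwillie calculus,
arXiv:2410.20504.

\bibitem{BH}
M.~Blans and G.~Heuts, A characterization of the spectral Lie operad,
arXiv:2606.17313.

\bibitem{Bok}
M.~B\"okstedt, The topological Hochschild homology of $\mathbb{Z}$ and
$\mathbb{Z}/p$, preprint, Bielefeld, 1985.

\bibitem{BCN}
L.~Brantner, R.~Campos and J.~Nuiten, PD operads and explicit partition Lie
algebras, arXiv:2104.03870.

\bibitem{CSY}
S.~Carmeli, T.~M.~Schlank and L.~Yanovski, Ambidexterity in chromatic
homotopy theory, \emph{Invent.\ Math.} 228 (2022), 1145--1254.

\bibitem{DHL}
G.~C.~Drummond-Cole, J.~Hirsh and D.~Lejay, Endomorphism operads of functors,
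arXiv:1906.09006.

\bibitem{Fre}
B.~Fresse, \emph{Modules over Operads and Functors}, Lecture Notes in
Mathematics 1967, Springer, 2009.

\bibitem{GGN}
D.~Gepner, M.~Groth and T.~Nikolaus, Universality of multiplicative infinite
loop space machines, \emph{Algebr.\ Geom.\ Topol.} 15 (2015), 3107--3153.

\bibitem{GHK}
D.~Gepner, R.~Haugseng and J.~Kock, $\infty$-operads as analytic monads,
arXiv:1712.06469.

\bibitem{Hau}
R.~Haugseng, On lax transformations, adjunctions, and monads in $(\infty,
2)$-categories, \emph{Higher Structures} 5 (2021), 244--281.

\bibitem{Hau2}
R.~Haugseng, From analytic monads to $\infty$-operads through Lawvere
theories, arXiv:2301.01199.

\bibitem{HM}
L.~Hesselholt and I.~Madsen, On the $K$-theory of finite algebras over Witt
vectors of perfect fields, \emph{Topology} 36 (1997), 29--101.

\bibitem{Heu}
G.~Heuts, Lie algebras and $v_n$-periodic spaces, \emph{Ann.\ of Math.} 193
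(2021), 223--301.

\bibitem{HL}
M.~Hopkins and J.~Lurie, Ambidexterity in $K(n)$-local stable homotopy
theory, preprint, 2013.

\bibitem{Joy}
A.~Joyal, Foncteurs analytiques et esp\`eces de structures, in
\emph{Combinatoire \'enum\'erative}, Lecture Notes in Mathematics 1234,
Springer, 1986, 126--159.

\bibitem{Kuhn}
N.~J.~Kuhn, Tate cohomology and periodic localization of polynomial functors,
\emph{Invent.\ Math.} 157 (2004), 345--370.

\bibitem{Lei}
T.~Leinster, Are operads algebraic theories?, \emph{Bull.\ London Math.\
Soc.} 38 (2006), 233--238; arXiv:math/0404016.

\bibitem{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170,
Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{NS}
T.~Nikolaus and P.~Scholze, On topological cyclic homology, \emph{Acta Math.}
221 (2018), 203--409.

\bibitem{Rak}
A.~Raksit, Hochschild homology and the derived de Rham complex revisited,
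arXiv:2007.02576.

\bibitem{Web}
M.~Weber, Generic morphisms, parametric representations and weakly cartesian
monads, \emph{Theory Appl.\ Categ.} 13 (2004), 191--234.

\bibitem{Zha}
J.~J.~Zhang, Twisted graded algebras and equivalences of graded categories,
\emph{Proc.\ London Math.\ Soc.} 72 (1996), 281--311.

\end{thebibliography}

\end{document}
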